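# Erasing a row: a short proof of the Kahle–Michałek theorem on plethysm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Michałek gave a piecewise quasi-polynomial formula for the multiplicity of $S^\lambda W$ in $S^\mu(S^kW)$ and proved Howe's conjecture on its leading term. We give a short elementary proof. The main term counts Gelfand–Tsetlin patterns, and each remaining term is bounded by the number of such patterns with a row erased. The argument also recovers Kuppel's extension to partitions with repeated parts, and it gives an explicit error bound with optimal exponent.

## 1. Introduction

Fix $d\ge2$ and a partition $\mu$ of $d$. Let $\chi_\mu$ be the corresponding character of $S_d$ and $f^\mu$ its degree. Let $d!/z_\alpha$ be the number of permutations of cycle type $\alpha$.

For $\lambda\vdash dk$ and $\dim W$ large, let $a_\mu(k,\lambda)$ be the multiplicity of $S^\lambda W$ in $S^\mu(S^kW)$, and let $K(k,\lambda)$ be its multiplicity in $(S^kW)^{\otimes d}$. Put
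$$E_\mu=a_\mu-\frac{f^\mu}{d!}K .$$
Both multiplicities vanish if $\lambda$ has more than $d$ parts. We therefore pad $\lambda$ with zeros and regard $(k,\lambda)$ as a lattice point of the cone
$$\mathcal C=\{(k,\lambda)\in\mathbb R^{1+d}:\ \lambda_1\ge\dots\ge\lambda_d\ge0,\ |\lambda|=dk\}.$$
Let $\mathcal C_l$ be the face on which $\lambda_i=0$ for all $i>l$.

A *pattern* is a real array $(\nu^m_i)_{1\le i\le m\le d}$, with rows $\nu^1,\dots,\nu^d$, such that
$$\nu^d=\lambda,\qquad \nu^{m+1}_i\ge\nu^m_i\ge\nu^{m+1}_{i+1},\qquad |\nu^m|=mk .$$
The patterns form a polytope $P$. Taking differences of consecutive rows identifies $P$, together with its lattice points, with the polytope $P^\lambda_{k,d}$ of [KM]. We write $\#P$ for the number of lattice points.

Let $q$ be the number of distinct values among $\lambda_1,\dots,\lambda_d$. Put $D=0$ if $q=1$, and otherwise
$$D=\#\{(i,j):\lambda_i>\lambda_j\}-(d-1).$$

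Finally, for a composition $\alpha=(\alpha_1,\dots,\alpha_p)$ and $\beta\in\mathbb Z^n$, let $Q_\alpha(k,\beta)$ count the $p\times n$ matrices $M$ over $\mathbb N=\{0,1,\dots\}$ that have all row sums equal to $k$ and satisfy $\sum_j\alpha_jM_{ji}=\beta_i$ for all $i$.

**Theorem 1.**

**(a) Formula.** *If $\lambda$ has at most $n$ nonzero parts, then $K=\#P$ and*
$$a_\mu(k,\lambda)=\frac{f^\mu}{d!}\,\#P+(-1)^{\binom n2}\sum_{\substack{\alpha\vdash d\\ \alpha\ne(1^d)}}\frac{\chi_\mu(\alpha)}{z_\alpha}\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,Q_\alpha(k,\lambda_\pi),$$
*where $(\lambda_\pi)_i=\lambda_i+n+1-i-\pi(i)$. This is a piecewise quasi-polynomial in $(k,\lambda)$.*

**(b) Leading term on rays.** *If $q\ge3$, then*
$$|E_\mu(k,\lambda)|\le(\lambda_1+1)^{D-(q-2)},\qquad K(sk,s\lambda)=v\,s^D+O(s^{D-1}),$$
*where $v>0$ is the relative volume of $P$. Hence $a_\mu(sk,s\lambda)\sim\frac{f^\mu}{d!}\,v\,s^D$ as $s\to\infty$.*

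**(c) Leading term on chambers.** *Let $d\ge3$ and $2\le l\le d$. Let $\Gamma\subseteq\mathcal C_l$ be a rational cone of full dimension in $\mathcal C_l$, or a translate of one, on which $a_\mu$ and $K$ are quasi-polynomials. On $\Gamma$, the degree of $K$ is $(l-1)(d-l/2-1)$, and the degree of $E_\mu$ is smaller by at least $\min(l-1,d-2)$. In particular, the highest-degree term of $a_\mu$ is $f^\mu/d!$ times that of $K$.*

This contains the main theorem of Kahle and Michałek [KM, Theorem 1.1], whose leading-term assertion is made precise in [KM, Theorem 4.2]. Their formula is the case $n=d-1$, and they reduce other $\lambda$ to that case. Taking $n=d$ makes the reduction unnecessary, but we also recover it in Section 4.2. The cases $d=2$ and $l=1$ must be excluded from (c), because there $K=1$ while $a_\mu$ is an integer. The last sentence of their theorem reports a machine evaluation of the formula for $d=3,4,5$, which we do not repeat.

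### Previous proofs

The formula follows quickly from classical identities. The difficulty lies in the leading term, conjectured by Howe [H87, 3.6(d)]. The individual numbers $Q_\alpha$ can grow faster than $K$, so cancellation has to be controlled. I know of two earlier proofs.

* Kahle and Michałek [KM, §4] split each matrix into two blocks and sort the shifted column sums to turn alternating sums into multiplicities. They then estimate two cases, one using a theorem of Fulger and Zhou. The dimension of $P$ is stated without proof. This treats full-dimensional chambers, and rays through partitions with distinct nonzero parts.
* Kuppel [Ku] has the strongest previous result. He treats every ray and finds all exceptions. He shows that an algebra of highest weight vectors is finitely generated and adapts Howe's theorem [H89] on finite groups acting on graded algebras. He then constructs highest weight vectors to show that no nontrivial permutation acts by scalars.

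### What is new

The new step is the inequality in Lemma 2. All cancellation takes place inside one determinant of zeros and ones. What remains is to count the free entries of a triangular array. The whole proof of the leading term is Section 3, and it uses no invariant theory and no earlier asymptotic result on multiplicities.

Section 4 adds three complements, none of which is needed for Theorem 1.

**Theorem 2.** *Let $d\ge3$.*

1. *We have $a_\mu(sk,s\lambda)\sim\frac{f^\mu}{d!}K(sk,s\lambda)$, unless at least $d-1$ of the $\lambda_i$ are equal, or $d=4$ and $\lambda=(b,b,c,c)$.*
2. *For all $k$, we have $\max_{\mu,\lambda}|E_\mu(k,\lambda)|\le(dk+1)^{\binom{d-2}2}$. The exponent is optimal.*
3. *The cone $\mathcal C$ is a finite union of closed rational polyhedral cones, on each of which every $a_\mu$ is a quasi-polynomial.*

Part 1 is Kuppel's asymptotic theorem, and he shows that its exceptions are genuine. To my knowledge, part 2 and the explicit bound in Theorem 1(b) are new. Part 3 was stated as a belief in [KM, Remark 3.11], with a proposed approach through symplectic geometry in [KM, Remark 3.12].

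## 2. Standard facts and the formula

We work with symmetric polynomials in $x_1,\dots,x_n$. The coefficient $[s_\lambda]F$ of a Schur polynomial in a symmetric function $F$ does not depend on $n$, provided $\lambda$ has at most $n$ nonzero parts. Write
$$h_k(x^r)=h_k(x_1^r,\dots,x_n^r),\qquad H_\alpha=\prod_jh_k(x^{\alpha_j}).$$
We use three textbook identities [Mac, I.3, I.5, I.7, I.8].

**Frobenius.** The characters $s_\rho\circ h_k$ of $S^\rho(S^kW)$, for $\rho\vdash r$, satisfy
$$s_\rho\circ h_k=\sum_{\alpha\vdash r}\frac{\chi_\rho(\alpha)}{z_\alpha}H_\alpha,\qquad H_\alpha=\sum_{\rho\vdash r}\chi_\rho(\alpha)\,(s_\rho\circ h_k). \tag{1}$$

**Bialternant.** With $\Delta=\det(x_i^{n-j})$ and $\delta=(n-1,\dots,0)$,
$$\Delta s_\tau=\det\big(x_i^{\tau_j+n-j}\big),\qquad [s_\kappa]F=[x^{\kappa+\delta}]\,\Delta F. \tag{2}$$

**Pieri.** The product $s_\tau h_k$ is the sum of the $s_\kappa$ with $|\kappa|=|\tau|+k$ and $\kappa_1\ge\tau_1\ge\kappa_2\ge\tau_2\ge\cdots$. Call such a move $\tau\to\kappa$ a *Pieri step*. A chain of $d$ Pieri steps from $\varnothing$ to $\lambda$ is the same thing as an integral pattern. Hence $K=\#P$.

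For quasi-polynomiality, and for nothing else, we use the same standard theorem as [KM].

**Vector partition functions** ([St]; see also [SV, §0]). *Let $A$ be an integer matrix with $N$ columns whose kernel contains no nonzero nonnegative vector. The cone spanned by its columns is a finite union of closed rational polyhedral cones, on each of which $b\mapsto\#\{u\in\mathbb N^N:Au=b\}$ is a quasi-polynomial.*

**Proof of Theorem 1(a).** This computation follows [KM]. For a composition $\alpha$ of $d$, put $T_\alpha=T_\alpha(k,\lambda)=[s_\lambda]H_\alpha$. Then $T_{(1^d)}=K$, so (1) gives
$$E_\mu=\sum_{\alpha\vdash d,\ \alpha\ne(1^d)}\frac{\chi_\mu(\alpha)}{z_\alpha}\,T_\alpha. \tag{3}$$
Expanding the product $H_\alpha$ shows that $[x^\beta]H_\alpha=Q_\alpha(k,\beta)$. Since $\Delta=(-1)^{\binom n2}\sum_\pi\operatorname{sgn}(\pi)\prod_ix_i^{\pi(i)-1}$, identity (2) gives
$$T_\alpha=(-1)^{\binom n2}\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,Q_\alpha(k,\lambda_\pi).$$
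This proves the formula. Each $Q_\alpha$ is a vector partition function evaluated at $(k,\dots,k,\beta)$. Hence every $T_\alpha$ is piecewise quasi-polynomial, and so is $a_\mu$. ∎

## 3. The leading term

From now on $n=d$.

### 3.1. Erasing rows

The first lemma is a weak form of the plethystic Murnaghan–Nakayama rule [DLT, W]. We prove it directly.

**Lemma 1.** *The coefficient $[s_\kappa]\,s_\tau h_k(x^r)$ is $0$ or $\pm1$. If it is nonzero, then $\kappa$ can be reached from $\tau$ by $r$ Pieri steps.*

*Proof.* We may assume $|\kappa|=|\tau|+rk$. The polynomial $h_k(x^r)$ is the sum of all monomials of degree $rk$ with exponents in $r\mathbb N$. By (2), the coefficient is therefore the determinant of the $0/1$ matrix whose $(i,j)$ entry is $1$ exactly when
$$(\kappa_i-i)-(\tau_j-j)\in r\mathbb N .$$
Group the rows by $\kappa_i-i \bmod r$ and the columns by $\tau_j-j\bmod r$. The matrix becomes block diagonal. Since $\tau_j-j$ decreases with $j$, every row of a block has the form $(0,\dots,0,1,\dots,1)$. If the determinant is nonzero, each block is square with distinct nonzero rows, so it is unitriangular after reordering its rows. The determinant is then $\pm1$.

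For the second claim, (1) gives
$$s_\tau h_k(x^r)=\sum_{\rho\vdash r}\chi_\rho((r))\,s_\tau\cdot(s_\rho\circ h_k),\qquad s_\tau h_k^{\,r}=\sum_{\rho\vdash r}f^\rho\,s_\tau\cdot(s_\rho\circ h_k).$$
Each $s_\tau\cdot(s_\rho\circ h_k)$ is the character of a representation, so its Schur coefficients are nonnegative. Thus any $s_\kappa$ that occurs in the first sum also occurs in the second. ∎

**Lemma 2.** *Let $\alpha$ be a composition of $d$ with partial sums $m_1<\dots<m_p=d$. Then*
$$|T_\alpha|\le\#\{(\nu^{m_1},\dots,\nu^{m_p}):\ \nu\text{ is an integral pattern}\}.$$

*Proof.* Multiplying by the factors of $H_\alpha$ one at a time gives
$$T_\alpha=\sum_{\varnothing=\kappa^0,\,\kappa^1,\,\dots,\,\kappa^p=\lambda}\ \prod_{j=1}^p\,[s_{\kappa^j}]\,s_{\kappa^{j-1}}h_k(x^{\alpha_j}).$$
By Lemma 1, each summand is $0$ or $\pm1$. If it is nonzero, each move $\kappa^{j-1}\to\kappa^j$ can be refined into $\alpha_j$ Pieri steps. The refined chain is an integral pattern with $\nu^{m_j}=\kappa^j$ for all $j$. ∎

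### 3.2. Counting free entries

Interlacing forces $\lambda_i\ge\nu^m_i\ge\lambda_{i+d-m}$. Call the position $(m,i)$ *free* if $\lambda_i>\lambda_{i+d-m}$, and *frozen* otherwise. A frozen entry equals $\lambda_i$.

If $q=1$, there is just one pattern, and we put $e_m=0$ for all $m$. Otherwise $\lambda_j>\lambda_{j+1}$ for some $j$, and each row $m<d$ has a free position, namely $i=\min(j,m)$. Let $e_m$ be the number of free positions in row $m$, minus one. Free positions correspond bijectively to pairs $(i,j)$ with $\lambda_i>\lambda_j$, via $j=i+d-m$. Hence
$$e_1+\dots+e_{d-1}=D,\qquad e_{d-1}=q-2 .$$

The sum of row $m$ is prescribed, so the row is determined by $e_m$ of its entries. It therefore takes at most $(\lambda_1+1)^{e_m}$ integral values. This gives $K\le(\lambda_1+1)^D$. By Lemma 2 it also gives, for $1\le m<d$,
$$|T_\alpha|\le(\lambda_1+1)^{D-e_m}\quad\text{if $m$ is not a partial sum of }\alpha. \tag{4}$$

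It remains to see that $K$ really has order $D$. This is a special case of McAllister's degree formula [Mc]. Here one explicit interior point proves it.

**Lemma 3.** *The polytope $P$ has dimension $D$, and $K(sk,s\lambda)=v\,s^D+O(s^{D-1})$, where $v>0$ is its relative volume.*

*Proof.* Assume $q\ge2$. Let $V$ be the affine space of arrays with the prescribed frozen entries and row sums. As coordinates on $V$, take all free entries except one in each row $m<d$. This identifies $V$ with $\mathbb R^D$, and the integral patterns for $(sk,s\lambda)$ with $sP\cap\mathbb Z^D$. A full-dimensional polytope in $\mathbb R^D$ of volume $v$ has $v\,s^D+O(s^{D-1})$ lattice points in its $s$-th dilate. So it suffices to find an interior point of $P$ in $V$.

If $(m,i)$ is frozen, both inequalities $\nu^{m+1}_i\ge\nu^m_i\ge\nu^{m+1}_{i+1}$ are equalities on all of $V$. We need a point of $V$ at which they are strict for every free $(m,i)$. Start from $\nu^d=\lambda$ and define
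$$\nu^{m-1}_i=\frac{m-i}{m}\,\nu^m_i+\frac im\,\nu^m_{i+1}\qquad(1\le i<m). \tag{5}$$
The rows interlace. Each entry of row $m$ contributes total weight $(m-1)/m$ to row $m-1$, so the row sums are correct and (5) is a pattern. Its gaps $g^m_i=\nu^m_i-\nu^m_{i+1}$ satisfy
$$g^{m-1}_i=\frac{m-i}{m}\,g^m_i+\frac{i+1}m\,g^m_{i+1}.$$
Thus $g^{m+1}_i$ is a combination, with positive coefficients, of the gaps $\lambda_j-\lambda_{j+1}$ for $i\le j<i+d-m$. It is positive when $(m,i)$ is free, and then (5) puts $\nu^m_i$ strictly between $\nu^{m+1}_i$ and $\nu^{m+1}_{i+1}$. ∎

### 3.3. Conclusion

**Proof of Theorem 1(b).** The number $T_\alpha$ does not depend on the order of the parts of $\alpha$. If $\alpha\ne(1^d)$, put a part of size at least $2$ last. Then $d-1$ is not a partial sum, so (4) applies with $m=d-1$.

The sum $\sum_\alpha|\chi_\mu(\alpha)|/z_\alpha$ is the mean of $|\chi_\mu|$ over $S_d$. It is at most $1$, because the mean of $\chi_\mu^2$ is $1$. So (3) gives, for every $\lambda$,
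$$|E_\mu|\le(\lambda_1+1)^{D-e_{d-1}}. \tag{6}$$
For $q\ge3$ we have $e_{d-1}=q-2\ge1$. Scaling $(k,\lambda)$ changes neither $q$ nor $D$, so Lemma 3 finishes the proof. ∎

**Proof of Theorem 1(c).** In the relative interior of $\mathcal C_l$ we have $\lambda_1>\dots>\lambda_l>0$. Therefore
$$q-2=\min(l-1,d-2),\qquad D=\binom l2+l(d-l)-(d-1)=(l-1)(d-l/2-1).$$
Since $\lambda_1\le dk$, we have $K=O(k^D)$ and $E_\mu=O(k^{D-(q-2)})$ in the interior of $\Gamma$.

These growth bounds are degree bounds. Indeed, a quasi-polynomial is a polynomial on each coset $u+\Lambda$ of some finite-index sublattice $\Lambda$. If this polynomial is nonzero, choose an interior direction $w\in\Lambda$ of the cone at which its top homogeneous part does not vanish. Its degree is then its growth exponent along $u+sw$.

Finally, Lemma 3 along an interior direction shows that the degree of $K$ is at least $D$. ∎

This completes the proof of Theorem 1.

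## 4. Proof of Theorem 2

### 4.1. The remaining rays

By Theorem 1(b), the only case left in part 1 is $\lambda=(b^j,c^{d-j})$ with $b>c$, $2\le j\le d-2$ and $d\ge5$. Row $m$ then has $\min(m,j,d-j,d-m)$ free positions, so $e_2\ge1$ and $e_3\ge1$.

Every $\alpha\ne(1^d)$ can be ordered so that $2$ or $3$ is not a partial sum:

* If $\alpha$ has a part of size at least $3$, put it first. This skips $2$.
* If $\alpha$ has parts $1$ and $2$, begin with $1,2$. This skips $2$.
* Otherwise all parts equal $2$, which skips $3$.

By (3) and (4), $E_\mu(sk,s\lambda)=O(s^{D-1})$. Lemma 3 gives part 1. ∎

### 4.2. Another expression for $T_\alpha$

Let $y=(y_1,\dots,y_d)$ list the quantities $\omega t_j$ with $\omega^{\alpha_j}=1$, first for $j=1$, then for $j=2$, and so on. Cauchy's identity [Mac, I.4] gives
$$\sum_\lambda s_\lambda(x)s_\lambda(y)=\prod_{i,m}(1-x_iy_m)^{-1}=\prod_{i,j}\big(1-x_i^{\alpha_j}t_j^{\alpha_j}\big)^{-1}.$$
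The coefficient of $t^{k\alpha}=\prod_jt_j^{k\alpha_j}$ on the right is $H_\alpha(x)$. Hence
$$T_\alpha(k,\lambda)=[t^{k\alpha}]\,s_\lambda(y). \tag{7}$$
This is the character form of the known relation between symmetric plethysm and zero weight spaces; compare [H87, R].

Since $s_{\lambda+(1^d)}(y)=y_1\cdots y_d\,s_\lambda(y)$ and $y_1\cdots y_d=\operatorname{sgn}(\alpha)\,t^\alpha$, identity (7) gives
$$a_\mu(k+1,\lambda+(1^d))=a_{\mu'}(k,\lambda),$$
where $\mu'$ is the transpose of $\mu$. This is the reduction to $d-1$ parts used in [KM].

### 4.3. The optimal exponent

Since $e_m\le m-1$, the exponent in (6) is at most $\sum_{m=1}^{d-2}(m-1)=\binom{d-2}2$. This is the upper bound in part 2.

For the lower bound, let $k$ be large and even. Take $\alpha=(2,1^{d-2})$, so that $y=(t_1,-t_1,t_2,\dots,t_{d-1})$. By (7),
$$\sum_\lambda T_\alpha(k,\lambda)^2=[t^{k\alpha}]H_\alpha(y)=[t_1^{2k}t_2^k\cdots t_{d-1}^k]\ h_k(y^2)\,h_k(y)^{d-2}.$$
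Here $h_k(y)$ is the sum of all monomials in $t$ of degree $k$ in which $t_1$ has even exponent, and
$$h_k(y^2)=\sum_{c\in\mathbb N^{d-1},\ |c|=k}(c_1+1)\,t^{2c}.$$
All coefficients are nonnegative.

In each of the $d-2$ factors $h_k(y)$, choose the exponents of $t_2,\dots,t_{d-1}$ to be arbitrary even integers in $[k/d,\,k/(d-1)]$. The exponent of $t_1$ is then even and positive. There are $\Omega(k^{(d-2)^2})$ such choices.

Each choice is completed to $t^{k\alpha}$ by a term of $h_k(y^2)$. This term has $0\le c_i\le k/d$ for $i\ge2$, and hence $c_1\ge2k/d$. Therefore
$$\sum_\lambda T_\alpha(k,\lambda)^2=\Omega\big(k^{(d-2)^2+1}\big).$$
There are $O(k^{d-1})$ partitions $\lambda$ in the sum, and $(d-2)^2+1-(d-1)=2\binom{d-2}2$. So some $\lambda$ has $|T_\alpha|=\Omega\big(k^{\binom{d-2}2}\big)$.

The regular character $\sum_\mu f^\mu\chi_\mu$ vanishes at $\alpha$, so (1) gives $T_\alpha=\sum_\mu\chi_\mu(\alpha)E_\mu$. Hence $\max_{\mu,\lambda}|E_\mu|=\Omega\big(k^{\binom{d-2}2}\big)$ for even $k$. This proves part 2. ∎

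### 4.4. Conical chambers

Fix $\alpha$. Put $N=d!$, choose a primitive $N$-th root of unity $\zeta$, and write each $y_m$ as $\zeta^{w_m}t_j$ with $w_m\in\mathbb N$. The tableau expansion of $s_\lambda$ [Mac, I.5] turns (7) into
$$T_\alpha=\sum_\nu\zeta^{L(\nu)},\qquad L(\nu)=\sum_{m=1}^dw_m\big(|\nu^m|-|\nu^{m-1}|\big)\ge0,$$
where $|\nu^0|=0$. The sum is over the integral interlacing arrays with top row $\lambda$ that satisfy $|\nu^m|=mk$ at the partial sums $m$ of $\alpha$.

Since $T_\alpha$ is an integer, Galois conjugation shows that this identity holds with any primitive $N$-th root in place of $\zeta$. We sum over all $\varphi(N)$ of them. The sum of $\omega^L$ over all $b$-th roots of unity $\omega$ is $b$ if $b\mid L$, and $0$ otherwise. Möbius inversion therefore gives
$$\varphi(N)\,T_\alpha=\sum_{b\mid N}b\,\operatorname{Mob}(N/b)\,R_{\alpha,b}(k,\lambda),$$
where $\operatorname{Mob}$ is the Möbius function and $R_{\alpha,b}$ counts the arrays above with $b\mid L(\nu)$.

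Take as unknowns the entries of $\nu$, one slack variable for each inequality, and $L(\nu)/b$. Then $R_{\alpha,b}$ counts the nonnegative integer solutions of an integer system $Au=B(k,\lambda)$, where $B$ is linear with no constant term.

For $(k,\lambda)=0$, the only nonnegative real solution is zero, so the theorem on vector partition functions applies. For every real $(k,\lambda)\in\mathcal C$, the pattern (5) supplies a nonnegative real solution, so $B$ maps $\mathcal C$ into the cone spanned by the columns of $A$. Pulling back along $B$ thus covers $\mathcal C$ by finitely many closed rational polyhedral cones on which $R_{\alpha,b}$ is a quasi-polynomial. A common refinement over all $\alpha$ and $b$ proves part 3. ∎
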